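\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\mathrm{lc}}

\begin{document}

\title{Carleman's equivalence problem for Gelfand--Shilov classes defined by arbitrary weight matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
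\maketitle

\begin{abstract}
We determine, up to geometric factors, the arrays that occur as the norms $\|x^\alpha\partial^\beta f\|_2$ of a Schwartz function on $\RR^d$. They are the log-convex arrays that satisfy one Heisenberg-type inequality for each coordinate. This solves Carleman's equivalence problem for Gelfand--Shilov classes: we decide when one class, of Roumieu or Beurling type, is contained in another, for arbitrary and possibly anisotropic weight matrices. The proof combines a Gorny--Cartan inequality in $2d$ parameters with a construction of characteristic functions. For derivation closed matrices the answer is the same in every Lebesgue norm, including the supremum norm.
\end{abstract}

\section{Introduction}

Classes of smooth functions are usually described by bounds on derivatives, and very different bounds may describe the same class. Carleman~\cite{Carleman} asked how to decide, from the bounds alone, whether one class is contained in another. On the real line the answer has two halves. The inequalities of Gorny, Cartan and Kolmogorov allow one to replace the defining sequence by its log-convex minorant, and a function whose derivatives are as large as this minorant shows that no further reduction is possible; see \cite[Ch.~VI]{Mandelbrojt}. Rodr\'iguez Salinas~\cite{Salinas} developed both tools for holomorphic functions in sectors. His characteristic functions, which are superpositions of dilates of a basic function, are the key to the work of Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl~\cite{JMSS} on stability properties of ultraholomorphic classes.

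Gelfand and Shilov \cite[Ch.~IV]{GS} introduced classes in which decay and regularity are controlled together, by estimates
\[
\|x^\alpha\partial^\beta f\|\le C^{|\alpha|+|\beta|+1}M_{\alpha,\beta}.
\]
Carleman's problem for them was taken up by Boiti, Jornet, Oliaro and Schindl~\cite{BJOS1,BJOS2} for arrays of the form $A_{\alpha+\beta}$. Debrouwere, Neyt and Vindas~\cite{DNV} treated spaces in which decay and regularity have separate weights, as for $A_\alpha B_\beta$, and they allow very general norms. These works show that an inclusion of classes forces the obvious inequality between the weights. They assume log-convexity, structural conditions such as $A_\mu A_\nu\le C^{|\mu+\nu|+1}A_{\mu+\nu}$, and hypotheses ensuring that the class is not zero (on this separate question see \cite{Neyt}). Log-convex sequences outside their scope are exhibited in \cite{BJOS2,DNV}. We know of no criterion for such sequences, nor for arrays of neither form, even when $d=1$. The obstacle is that $x_j$ and $\partial_j$ do not commute, so log-convexity is not the only constraint on the norms.

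We give a complete answer for the $L^2$ norm. Call an array \emph{regular} if $\log M_{\alpha,\beta}=F(\alpha,\beta)$ for a continuous convex function $F$ on $[0,\infty)^{2d}$ such that
\[
F(p+re_j,q+re_j)\ge F(p,q)+r\log(p_j+q_j),\qquad r>0,\quad 1\le j\le d.
\]
We prove that: (1) up to geometric factors, the arrays of norms of nonzero Schwartz functions are exactly the regular ones; (2) inclusions between classes defined by arbitrary families of arrays are decided by their regular minorants; (3) the criterion of the earlier works is valid for a Roumieu class precisely when its array is equivalent to a regular one; and (4) for arrays $A_{\alpha+\beta}$ the regularization is given by a closed formula. The inclusion criteria hold in all Lebesgue norms if the weights are derivation closed. Without that condition we treat only $L^2$.

We take from \cite{JMSS,Salinas} the plan of regularizing by a Gorny--Cartan inequality and proving optimality by a characteristic transform, that is, a series of rescaled basic functions with coefficients $2^{-j}M_j/m_j^j$. Three new ingredients are needed. The inequality comes from a three lines argument for the Mellin transform, divided by its Gamma factor as in the theory of local zeta functions. The quotients $m_j$ are replaced by increasing chains of boxes in phase space. Finally, no single basic function will do, and we build one for each chain out of Gaussians of varying width.

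Section~\ref{s.prel} contains everything that concerns weights alone. The classes and the Gorny--Cartan inequality appear in Section~\ref{s.classes}, and characteristic functions are constructed in Section~\ref{s.char}. The main results are in Section~\ref{s.main}. Section~\ref{s.seq} specializes them to arrays $A_{\alpha+\beta}$, and Section~\ref{s.ex} gives examples.

\section{Preliminaries on arrays and weights}\label{s.prel}

\subsection{Arrays and weight matrices}

Fix $d\ge1$ and put $Q=[0,\infty)^{2d}$. For $P=(p,q)\in Q$, let $|P|$ be the sum of its coordinates, and write
\[
n_j=p_j+q_j,\qquad r_j=\min\{p_j,q_j\},\qquad \be_j=(e_j,e_j),\qquad 1\le j\le d.
\]
Lattice points are written $\gamma=(\alpha,\beta)\in\NN_0^{2d}$. For $Z=(X,\Xi)\in(0,\infty)^{2d}$, logarithms and inequalities are taken coordinatewise, and $Z^P=e^{P\cdot\log Z}$. We put $t^-=\max\{-t,0\}$.

An \emph{array} is a family $\M=(M_\gamma)_{\gamma\in\NN_0^{2d}}$ of positive numbers. A \emph{weight matrix} is any nonempty set $\cM$ of arrays; no order is required. We write $\M\preceq\M'$ if $M_\gamma\le C^{|\gamma|+1}M'_\gamma$ for some $C$ and all $\gamma$. The arrays are \emph{equivalent}, $\M\approx\M'$, if also $\M'\preceq\M$. We write $\M\lhd\M'$ if for every $h>0$ there is $C$ with $M_\gamma\le Ch^{|\gamma|}M'_\gamma$ for all $\gamma$. The same symbols are used for nonnegative families.

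\subsection{Admissible weights}

\begin{definition}
A function $F:Q\to\RR$ is an \emph{admissible weight} if it is continuous, convex, and
\begin{equation}\label{H}
F(P+r\be_j)\ge F(P)+r\log n_j\qquad(P\in Q,\ r>0,\ 1\le j\le d),
\end{equation}
where $\log0=-\infty$. The array $(e^{F(\gamma)})_\gamma$ is then called \emph{regular}.
\end{definition}

Subdividing $[0,r]$ and using continuity, we obtain from \eqref{H}
\begin{equation}\label{Hint}
F(P+r\be_j)\ge F(P)+\int_0^r\log(n_j+2v)\,dv\ge F(P)+r\big(\log(n_j+2r)-1\big).
\end{equation}

\begin{lemma}\label{l.adm}
\textup{(i)} If a nonempty family of admissible weights is bounded above at each lattice point, its supremum is admissible.

\textup{(ii)} Let $Z=(X,\Xi):[0,\infty)\to(0,\infty)^{2d}$ be nondecreasing, with right derivatives satisfying $X_j'\ge1/\Xi_j$ and $\Xi_j'\ge1/X_j$. Let $\theta>0$ be such that $Z(t)^Pe^{-\theta t}\to0$ as $t\to\infty$ for every $P\in Q$. Then
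\[
F(P)=\sup_{t\ge0}\big(P\cdot\log Z(t)-\theta t\big)+\tfrac12|P|\log\theta
\]
is admissible.
\end{lemma}

\begin{proof}
In both cases we have a finite, convex, lower semicontinuous function on a polyhedron, and such a function is continuous \cite[Thm.~10.2]{Rock}. In (i), condition \eqref{H} passes to the supremum. In (ii) the supremum is attained, by upper semicontinuity in $t$. At a maximum point the right derivative is nonpositive, so $\sum_jn_j/(X_j\Xi_j)\le\theta$. Using the same $t$ at $P+r\be_j$ gives $F(P+r\be_j)\ge F(P)+r\log(\theta X_j\Xi_j)\ge F(P)+r\log n_j$.
\end{proof}

\begin{definition}
For an array $\M$ and $h\ge1$, the \emph{regularization} $\M^{(h)}$ is the largest regular array lying below $(h^{|\gamma|+1}M_\gamma)_\gamma$. If there is no such regular array, we put $\M^{(h)}=0$.
\end{definition}

The largest one exists by Lemma~\ref{l.adm}(i), and it is nondecreasing in $h$.

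\subsection{Almost admissible weights}

The norms of a function will first give us a weight with a controlled defect of convexity.

\begin{definition}
A continuous function $G:Q\to\RR$ is \emph{almost admissible}, with constant $K\ge1$, if the following hold.
\begin{itemize}
\item[(A1)] Along every segment $P(t)=P(0)+t(\dot p,\dot q)$, $0\le t\le1$, in $Q$, in the sense of distributions,
\[
\frac{d^2}{dt^2}G(P(t))\ge-K\sum_{j=1}^d\frac{(\dot p_j\dot q_j)^-}{n_j(t)} .
\]
\item[(A2)] $G(P)\ge G(P-r_j\be_j)+r_j(\log n_j-K)$ for all $P\in Q$ and all $j$.
\end{itemize}
Terms with a vanishing numerator in (A1), or with $r_j=0$ in (A2), are read as zero.
\end{definition}

By \eqref{Hint}, admissible weights are almost admissible. For the rest of this section we fix $G$ and $K$. Put
\[
E(p,q)=p\log\frac p{p+q}+q\log\frac q{p+q},\qquad G_I(P)=G(P)+K\sum_{j\in I}E(p_j,q_j)
\]
for $I\subseteq\{1,\dots,d\}$. Since $-(p+q)\le E\le0$, we have $G-K|P|\le G_I\le G$, and $G_I$ increases when $I$ decreases. Let $G_I^c$ be the largest convex minorant of $G_I$.

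\begin{lemma}\label{l.jensen}
$G_I^c\ge G_I-2dK\sum_{j\notin I}r_j$. In particular, $G_{\{1,\dots,d\}}$ is convex.
\end{lemma}

\begin{proof}
Along a segment on which neither $p$ nor $q$ vanishes identically,
\[
\frac{d^2}{dt^2}E(p,q)=\frac{(q\dot p-p\dot q)^2}{pq(p+q)}\ge\frac{(\dot p\dot q)^-}{p+q};
\]
on the other segments $E=0=\dot p\dot q$. So $G_I$ satisfies (A1) with the sum restricted to $j\notin I$. The Green function of $[0,1]$ is $g(t,v)=\min\{t(1-v),v(1-t)\}$. If $\dot q>0>\dot p$, then $p(v)\ge(1-v)|\dot p|$ and $q(v)\ge v\dot q$, whence
\[
\int_0^1g(t,v)\frac{|\dot p|\,\dot q}{p(v)+q(v)}\,dv\le\min\{t\dot q,(1-t)|\dot p|\}\le\min\{p(t),q(t)\}.
\]
The opposite case is symmetric. Therefore
\[
G_I(P(t))\le(1-t)G_I(P(0))+tG_I(P(1))+K\sum_{j\notin I}r_j(P(t)).
\]
As each $r_j$ is concave, induction gives the analogous inequality for convex combinations of $k$ points, with $(k-1)K$ in place of $K$. Combinations of $2d+1$ points suffice to compute $G_I^c$ \cite[Cor.~17.1.5]{Rock}.
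\end{proof}

We say that $Z$ is \emph{$(I,\ell)$-dominated} if $P\cdot\log Z\le G_I(P)+\ell$ for all $P\in Q$. This property survives if coordinates of $Z$ are decreased. Put $\kappa=e^{2dK}$ and $D=d\kappa e^K$.

\begin{lemma}\label{l.step}
Let $\{1,\dots,d\}$ be the disjoint union of $I$, $A$ and $B$, let $Z$ be $(I,\ell)$-dominated, and let $s>0$. There is an $(I,\ell+Ds)$-dominated point $Z'$ such that
\begin{align*}
&X_j'=X_j,&&\Xi_j'=\Xi_j&&(j\in I),\\
&X_j'=X_j+s/\Xi_j',&&\Xi_j'\ge\Xi_j/\kappa&&(j\in A),\\
&\Xi_j'=\Xi_j+s/X_j',&&X_j'\ge X_j/\kappa&&(j\in B).
\end{align*}
\end{lemma}

\begin{proof}
It suffices to obtain these relations with $\ge$ in place of $=$, since we may then decrease coordinates. The points $\log Z'$ satisfying the inequalities form a closed convex set $\mathcal D$, which is bounded below and stable under increasing coordinates. The function $\delta(P)=\inf_{z\in\mathcal D}P\cdot z$ is finite, concave and positively homogeneous on $Q$. We claim that
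\begin{equation}\label{sandwich}
\delta\le G_I^c+\ell+Ds .
\end{equation}

Fix $P$. Let $J$ be the set of $j\notin I$ with $X_j\Xi_j<e^{-K}n_j$, and put $P^*=P-\sum_{j\in J}r_j\be_j$. Define $Z^1\ge Z$ as follows: for $j\in J$, increase one of $X_j,\Xi_j$, namely one whose exponent in $Z^P$ is $r_j$, until the product equals $e^{-K}n_j$. By (A2),
\[
P\cdot\log Z^1=P^*\cdot\log Z+\sum_{j\in J}r_j(\log n_j-K)\le G_I(P)+\ell ,
\]
and $X_j^1\Xi_j^1\ge e^{-K}n_j$ for every $j\notin I$. For $j\in A$ put $\Xi_j'=\Xi_j^1/\kappa$ and $X_j'=X_j^1+s/\Xi_j'$. This changes $p_j\log X^1_j+q_j\log\Xi^1_j$ by at most
\[
\frac{p_j\kappa s}{X_j^1\Xi_j^1}-q_j\log\kappa\le\kappa e^Ks-2dKr_j .
\]
Do the symmetric thing for $j\in B$, and nothing for $j\in I$. Then $\log Z'\in\mathcal D$, and Lemma~\ref{l.jensen} gives \eqref{sandwich}.

By the separation theorem, some affine function $P\cdot z+c$ lies between the two sides of \eqref{sandwich} in the interior of $Q$. By homogeneity, $c\ge0$ and $\delta(P)\le P\cdot z$ there. Thus $e^z$ is $(I,\ell+Ds)$-dominated, by continuity of $G_I$. If $z\notin\mathcal D$, then $P\cdot z<\delta(P)$ for some $P\in Q$. By superadditivity of $\delta$, this persists when a small vector with positive entries is added to $P$, a contradiction. So $z\in\mathcal D$.
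\end{proof}

Each application of Lemma~\ref{l.step} may lose a factor $\kappa$ in every coordinate outside $I$. The next proof keeps these losses from accumulating.

\begin{proposition}\label{p.chain}
There are constants $L\ge4$ and $C\ge1$, depending only on $K$ and $d$, with the following property. For every $P^0\in Q$ there are $\ell\in\RR$, $Z\in(0,\infty)^{2d}$ and vectors $a_k,b_k\in(0,\infty)^d$, $k\ge0$, with $a_{k,j}b_{k,j}=L^k$ for all $j$, such that the points $Z^{(k)}=Z+\sum_{l=0}^k(a_l,b_l)$ satisfy
\begin{align}
P\cdot\log Z^{(k)}&\le G(P)+\ell+C(|P|+L^k)\qquad(P\in Q,\ k\ge0),\label{chainup}\\
P^0\cdot\log Z&\ge G(P^0)+\ell-C(|P^0|+1).\label{chainlow}
\end{align}
\end{proposition}

\begin{proof}
Put $L=8\kappa$. The continuous convex function $G_{\{1,\dots,d\}}$ is the supremum of its affine minorants. Hence there are $\ell$ and a $(\{1,\dots,d\},\ell)$-dominated point $Z$ with $P^0\cdot\log Z\ge G(P^0)+\ell-K|P^0|-1$. Dividing each $X_j$ by a number in $[1,L)$, we may assume that $X_j\Xi_j=L^{k_j}$ with $k_j\in\mathbb Z$, and \eqref{chainlow} holds.

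\emph{The recursion.} Let $I_k=\{j:k\le k_j\}$. Put $Z_k=Z$ for $k\le\min_jk_j$. For larger $k$, obtain $Z_k$ from $Z_{k-1}$ by Lemma~\ref{l.step} with $I=I_k$ and $s=L^k$. Since $I_k$ decreases, $Z_k$ is $(I_k,\ell+2DL^k)$-dominated. The sets $A$ and $B$ are chosen as follows. An index $j$ that leaves $I_k$ enters $A$. It stays there up to and including the first step at which $X_j$ is multiplied by at least $2\kappa$. It then passes to $B$, where it stays up to and including the first step at which $\Xi_j$ is multiplied by at least $2\kappa$. Then it returns to $A$, and so on.

From now on we fix $j$ and write $(X_k,\Xi_k)$ for the corresponding coordinates of $Z_k$. Let $s_0=k_j$, and let $s_1<s_2<\cdots$ be the last steps of the successive runs; this list may be finite. The relations in Lemma~\ref{l.step} and the switching rule give
\[
X_k\Xi_k\ge L^k\quad(k\ge s_0),\qquad X_{s_i}\Xi_{s_i}\le2L^{s_i}.
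\]

\emph{The losses.} Consider a run $s<k\le e$ in $A$, where $e=\infty$ is allowed. For $s<k<e$ we have $X_k\le(2\kappa)^{k-s}X_s$, so
\[
\Xi_k\ge L^k/X_k\ge4^{k-s}\,\Xi_s/2\ge\Xi_s .
\]
Thus $\Xi_k\ge\Xi_s/\kappa$ throughout the run. Also $X_k$ increases, and $X_e\ge2\kappa X_s$ if $e<\infty$. Runs in $B$ are symmetric, and the two types alternate. It follows that $X_{s_{i+2}}\ge2X_{s_i}$, and that $X_k\ge X_{s_i}/\kappa$ for all $k\ge s_i$. The same holds for $\Xi$. Hence
\begin{equation}\label{switch}
\sum_{s_i\le k}X_{s_i}\le4\kappa X_k,\qquad\sum_{s_i\le k}\Xi_{s_i}\le4\kappa\,\Xi_k .
\end{equation}

\emph{The increments.} For $k\le s_0$ put $(a_k,b_k)=L^{(k-s_0)/2}(X_{s_0},\Xi_{s_0})$. In a run $s<k\le e$ in $A$, write $\Delta_i=X_i-X_{i-1}=L^i/\Xi_i$ and put
\[
b_k=\inf_{k\le i\le e}2^{k-i}\,\Xi_i,\qquad a_k=L^k/b_k=\sup_{k\le i\le e}(2/L)^{i-k}\Delta_i .
\]
For $k<i\le e$ we have $\Delta_i\le\kappa L^i/\Xi_{i-1}\le\kappa LX_{i-1}\le\kappa L(2\kappa)^{i-1-k}X_k$, and so $\sum_{k<i\le e}(2/L)^{i-k}\Delta_i\le4\kappa X_k$. Therefore $a_k$ is finite and, bounding each supremum by a sum,
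\[
\sum_{s<l\le k}a_l\le2\sum_{s<i\le k}\Delta_i+2\sum_{k<i\le e}(2/L)^{i-k}\Delta_i\le10\kappa X_k,\qquad \sum_{s<l\le k}b_l\le2\,\Xi_k .
\]
In runs in $B$ we exchange the roles of the two variables. Adding over the initial period and all runs, and using \eqref{switch}, we get
\[
X_{s_0}+\sum_{l\le k}a_l\le50\kappa^2X_k,\qquad \Xi_{s_0}+\sum_{l\le k}b_l\le50\kappa^2\,\Xi_k .
\]
This holds for every $j$. So $Z^{(k)}\le50\kappa^2Z_k$ for $k\ge0$, and \eqref{chainup} follows from $G_{I_k}\le G$.
\end{proof}

\begin{corollary}\label{c.exact}
There are an admissible weight $F$ and a constant $C'$ such that $|F(P)-G(P)|\le C'(|P|+1)$ on $Q$.
\end{corollary}

\begin{proof}
Take the data given by Proposition~\ref{p.chain} for $P^0$, and put $Z^{(-1)}=Z$ and $t_k=(L^k-1)/(L-1)$. For $t_k\le t<t_{k+1}$ define
\[
Z(t)=Z^{(k)}+Z^{(k-1)}+L^{-k}(t-t_k)(a_k,b_k).
\]
This path is nondecreasing, $Z\le Z(t)\le2Z^{(k)}$, and $L^k\le L(t+1)$. Moreover $X_j'=1/b_{k,j}\ge1/\Xi_j$, and likewise $\Xi_j'\ge1/X_j$. By \eqref{chainup}, Lemma~\ref{l.adm}(ii) applies with $\theta=2CL$. Subtract $\ell$ from the resulting weight and call it $F_{P^0}$. By \eqref{chainup} and \eqref{chainlow}, there is $C'$ independent of $P^0$ such that $F_{P^0}\le G+C'(|P|+1)$ on $Q$ and $F_{P^0}(P^0)\ge G(P^0)-C'(|P^0|+1)$. Take $F=\sup_{P^0}F_{P^0}$.
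\end{proof}

\section{Gelfand--Shilov classes}\label{s.classes}

For $f$ in the Schwartz space $\cS=\cS(\RR^d)$ put
\[
C_\gamma(f)=\|x^\alpha\partial^\beta f\|_2,\qquad \bC(f)=(C_\gamma(f))_\gamma .
\]
These numbers are positive if $f\ne0$. The classes of Roumieu and Beurling type defined by a weight matrix $\cM$ are
\begin{align*}
\cS_{\{\cM\}}&=\{f\in\cS:\bC(f)\preceq\M\text{ for some }\M\in\cM\},\\
\cS_{(\cM)}&=\{f\in\cS:\bC(f)\lhd\M\text{ for every }\M\in\cM\}.
\end{align*}
We write $\cS_{\{\M\}}$ when $\cM$ has the single element $\M$. Inclusions are meant as sets.

\subsection{A Gorny--Cartan inequality}

\begin{theorem}\label{t.GC}
Let $f\in\cS$ be nonzero, and even or odd in each variable. There is an almost admissible $G$, with an absolute constant $K$, such that $|G(\gamma)-\log C_\gamma(f)|\le C(|\gamma|+1)$ for all $\gamma$. Here $C$ depends only on $d$.
\end{theorem}

\begin{proof}
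Write $f=x^\epsilon g$, where $\epsilon\in\{0,1\}^d$ and $g\in\cS$ is even in each variable. Put
\[
\Gamma_j(z)=2^{z/2}\,\Gamma\Big(\frac{z+\frac12+\epsilon_j}2\Big),\qquad
\Lambda(w)=\prod_j\Gamma_j(w_j)^{-1}\int_{(0,\infty)^d}f(x)\prod_jx_j^{w_j-1/2}\,dx ,
\]
so that $\Gamma_j(z+2)=(z+\frac12+\epsilon_j)\Gamma_j(z)$. For $k\in\NN_0$ the function $g_k=\prod_j(-x_j^{-1}\partial_j)^kg$ belongs to $\cS$, and integration by parts gives
\[
\Lambda(w)\prod_j\Gamma_j(w_j+2k)=\int_{(0,\infty)^d}g_k(x)\prod_jx_j^{w_j+\epsilon_j+2k-1/2}\,dx .
\]
Hence $\Lambda$ is entire and not identically zero. By Stirling's formula, the integrand in
\[
B(P)^2=\int_{\RR^d}|\Lambda(p-q+i\tau)|^2\prod_j|\Gamma_j(n_j+i\tau_j)|^2\,d\tau
\]
decreases rapidly in $\tau$, locally uniformly in $P\in Q$. So $B$ is continuous and positive. We show that $G=\log B+9\sum_je^{-n_j}$ has the required properties.

\emph{Comparison with the norms.} Let $P=\gamma$ and $u=\alpha-\beta$. Integration by parts, analytic continuation and Plancherel's formula for the Mellin transform show that $\pi^dC_\gamma(f)^2$ is the integral defining $B(\gamma)^2$, with the additional factor
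\[
\prod_j\prod_{l=0}^{\beta_j-1}\frac{|u_j+\frac12+l+i\tau_j|^2}{|u_j+\frac12+\epsilon_j+2l+i\tau_j|^2}.
\]
For fixed $j$, the real parts in the numerator are $\beta_j$ distinct elements $v$ of $\mathbb Z+\frac12$ with $|v|\le n_j$, and the same is true in the denominator. For such a set the $l$-th smallest modulus is at least $l/4$. Therefore
\[
1\ge\prod_v\frac{|v+i\tau_j|}{|n_j+i\tau_j|}\ge\prod_v\frac{|v|}{n_j}\ge\frac{\beta_j!}{(4n_j)^{\beta_j}}\ge(4e)^{-n_j},
\]
which gives the comparison.

\emph{The Gamma factors.} The function $\omega_j(n,\tau)=\log|\Gamma_j(n+i\tau)|$ is harmonic for $n>-\frac12$. If $\psi=\Gamma'/\Gamma$ and $z=(n+i\tau+\frac12+\epsilon_j)/2$, then $\partial_n\omega_j=\frac12(\log2+\operatorname{Re}\psi(z))$ and $\partial_n^2\omega_j=\frac14\operatorname{Re}\psi'(z)$. With $x=\operatorname{Re}z$, the series for $\psi$ and $\psi'$ give
\[
\operatorname{Re}\psi(z)\ge\psi(x)\ge\log x-1/x,\qquad|\psi'(z)|\le1/x+1/x^2 .
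\]
The reflection formula gives $2\operatorname{Re}\psi'(\frac12+iy)=\pi^2/\cosh^2(\pi y)$, so $\operatorname{Re}\psi'\ge0$ for $x\ge\frac12$ by the minimum principle. Consequently, for $n\ge0$,
\begin{equation}\label{omega}
\partial_n\omega_j\ge\tfrac12\log n-2,\qquad-9e^{-n}\le\partial_n^2\omega_j\le9/n .
\end{equation}

\emph{Condition} (A2). Passing from $P-r_j\be_j$ to $P$ leaves $p-q$ unchanged and increases $n_j$ by $2r_j$. By \eqref{omega}, $\omega_j$ increases by at least $r_j(\log n_j-5)$, while $9e^{-n_j}$ decreases by at most $18r_j$.

\emph{Condition} (A1). Given a segment $P(t)$, put $u(t)=p(t)-q(t)$. For $\zeta=t+is$ and fixed $\tau$, let
\[
U_\tau(\zeta)=\log\big|\Lambda\big(u(t)+i(\tau+s\dot u)\big)\big|+\sum_j\Big(\omega_j\big(n_j(t),\tau_j+s\dot u_j\big)+9e^{-n_j(t)}\Big).
\]
The first term is subharmonic or identically $-\infty$, because the argument of $\Lambda$ is a complex affine function of $\zeta$. Since $\omega_j$ is harmonic and $\dot n_j^2-\dot u_j^2=4\dot p_j\dot q_j$, the Laplacian of the $j$-th summand is
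\[
4\dot p_j\dot q_j\,\partial_n^2\omega_j+9(\dot p_j+\dot q_j)^2e^{-n_j}\ge-36\,(\dot p_j\dot q_j)^-/n_j ,
\]
by \eqref{omega}. Choose $h(t)$ with $h''=36\sum_j(\dot p_j\dot q_j)^-/n_j$. Then each $e^{2(U_\tau+h)}$ has subharmonic logarithm, and hence so does its integral over $\tau$. This integral is $e^{2(G(P(t))+h(t))}$, which does not depend on $s$. So $G(P(t))+h(t)$ is convex, and (A1) holds with $K=36$.
\end{proof}

\begin{corollary}\label{c.GC}
Let $f\in\cS$ be nonzero. Then $\bC(f)$ is equivalent to a regular array. Moreover, there is $C$ depending only on $d$ such that
\begin{equation}\label{GCineq}
C_\gamma(f)\le C^{|\gamma|+1}\prod_iC_{\gamma^i}(f)^{t_i}
\end{equation}
whenever $\gamma=\sum_it_i\gamma^i$ is a convex combination of lattice points.
\end{corollary}

\begin{proof}
Split $f$ into its $2^d$ components $f_\epsilon$ of definite parity. By orthogonality, $C_\gamma(f)^2=\sum_\epsilon C_\gamma(f_\epsilon)^2$, so $C_\gamma(f)$ is comparable to $\max_\epsilon C_\gamma(f_\epsilon)$. The first assertion follows from Theorem~\ref{t.GC}, Corollary~\ref{c.exact} and Lemma~\ref{l.adm}(i). The second follows from the convexity of $G_{\{1,\dots,d\}}$, since $\sum_it_i|\gamma^i|=|\gamma|$.
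\end{proof}

Inequalities between mixed and pure moments go back to Kashpirovskii~\cite{Kash}; see also \cite{CCK}. Below we need \eqref{GCineq} only for $d=1$ and the midpoint of $(2p,0)$ and $(0,2q)$.

\subsection{Other Lebesgue norms}

Put $M^+_\gamma=\max_{|\delta|\le1}M_{\gamma+\delta}$, where $\delta\in\NN_0^{2d}$. A matrix $\cM$ is \emph{derivation closed} in the Roumieu sense if for each $\M\in\cM$ there is $\M'\in\cM$ with $\M^+\preceq\M'$. In the Beurling sense we require instead $(\M')^+\preceq\M$.

\begin{proposition}\label{p.Lr}
If $\cM$ is derivation closed in the relevant sense, then $\cS_{\{\cM\}}$, respectively $\cS_{(\cM)}$, is unchanged when the $L^2$ norm is replaced by the $L^\rho$ norm, $1\le\rho\le\infty$.
\end{proposition}

\begin{proof}
It suffices to find, for $\rho,\rho'\in[1,\infty]$, constants $C$ and $k$ such that
\[
\|x^\alpha\partial^\beta f\|_{\rho'}\le C^{|\gamma|+1}\max_{|\delta|,|\eta|\le k}\|x^{\alpha+\delta}\partial^{\beta+\eta}f\|_\rho .
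\]
This is clear for $\rho=\infty$. For $\rho<\infty$, apply the Sobolev-type estimate $\|v\|_{\rho'}\le C\max_{|\delta|,|\eta|\le k}\|x^\delta\partial^\eta v\|_\rho$ to $v=x^\alpha\partial^\beta f$. Leibniz's rule produces terms $x^{\alpha+\delta-\eta'}\partial^{\beta+\eta-\eta'}f$, with $\eta'\le\alpha$, $\eta'\le\eta$, and coefficients of polynomial growth in $|\alpha|$. Hardy's inequality $\|x_j^av\|_\rho\le\rho\,\|x_j^{a+1}\partial_jv\|_\rho$, $a\ge0$, removes $\eta'$.
\end{proof}

\begin{remark}
Inequality \eqref{GCineq} is false in the supremum norm, already for $\partial_1\partial_2$, $\partial_1^2$ and $\partial_2^2$ \cite{dLM}. This is why we use $L^2$ for unrestricted arrays.
\end{remark}

\section{Characteristic functions in Gelfand--Shilov classes}\label{s.char}

We adapt the terminology of \cite{JMSS}.

\begin{definition}
A nonzero $f\in\cS_{\{\M\}}$ is \emph{characteristic} in this class if $f\in\cS_{\{\M'\}}\subseteq\cS_{\{\M\}}$ implies $\cS_{\{\M'\}}=\cS_{\{\M\}}$.
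\end{definition}

Clearly $f$ is characteristic if $\bC(f)\approx\M$.

\subsection{Basic functions}

Here $d=1$, the Fourier transform is unitary, and $\|\cdot\|$ is the $L^2$ norm.

\begin{lemma}\label{l.basic}
Let $L\ge4$ and $\theta\ge1$. There is $H=H(L,\theta)$ with the following property. Let $X,\Xi,a_k,b_k>0$ with $a_kb_k=L^k$ for $k\ge0$. Put $X_k=X+\sum_{l=0}^ka_l$ and $\Xi_k=\Xi+\sum_{l=0}^kb_l$, and assume that
\[
S(p,q)=\sup_{k\ge0}e^{-\theta L^k}X_k^p\,\Xi_k^q
\]
is finite for all $p,q\in\NN_0$. Then for every $(p_0,q_0)\in\NN_0^2$ there is $g\in\cS(\RR)$ with
\[
\|x^pg^{(q)}\|\le H^{p+q+1}S(p,q)\quad\text{for all }p,q,\qquad\|x^{p_0}g^{(q_0)}\|\ge H^{-p_0-q_0-1}X^{p_0}\,\Xi^{q_0}.
\]
\end{lemma}

\begin{proof}
Put $\lambda^2=2(2\theta+1)L$, $\eps_k=e^{-\lambda^2L^k/2}$ and $\sigma_k=L^{-k/2}a_k=L^{k/2}/b_k$. Let $A_k=\sum_{l=0}^ka_l$ and $B_k=\sum_{l=0}^kb_l$. Denote by $\varphi_\sigma$ the centred Gaussian density of variance $\sigma^2$. For $k\ge1$ define
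\[
\chi_k=\mathbf 1_{[-R_k,R_k]}*\varphi_{\sigma_k},\qquad\psi_k=\mathbf 1_{[-R_k',R_k']}*\varphi_{1/\sigma_k},
\]
where $R_k=\lambda(3A_{k-1}+a_k)$ and $R_k'=\lambda(3B_{k-1}+b_k)$. Then $0\le\chi_k\le1$, and the Gaussian tail bound gives
\[
1-\chi_k\le\eps_k\ \text{ for }|x|\le3\lambda A_{k-1},\qquad\chi_k\le\eps_k\ \text{ for }|x|\ge3\lambda A_{k-1}+2\lambda a_k .
\]
The same holds for $\psi_k$, with $B_{k-1}$ and $b_k$. Splitting the integral
\[
\chi_k(x)=\int\frac{\sin(R_k\xi)}{\pi\xi}\,e^{-\sigma_k^2\xi^2/2}e^{ix\xi}\,d\xi
\]
at $|\xi|=\lambda b_k$, we write $\chi_k=\chi_k^0+\chi_k^1$. Here $\chi_k^0$ is bounded and has spectrum in $[-\lambda b_k,\lambda b_k]$, and $\|\chi_k^1\|_\infty\le\eps_k$.

Let $\phi_0=(\pi\sigma_0^2)^{-1/4}e^{-x^2/(2\sigma_0^2)}$ and $\phi_k=\chi_k\,\psi_k(-i\partial)\phi_{k-1}$. Then $\|\phi_k\|\le1$, and
\begin{equation}\label{tails}
\|\phi_k\|_{L^2(|x|>3\lambda A_k)}\le\eps_k,\qquad\|\hat\phi_k\|_{L^2(|\xi|>3\lambda B_k)}\le2\eps_k .
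\end{equation}
Only the second estimate for $k\ge1$ needs a comment. Split $\psi_k(-i\partial)\phi_{k-1}=v^0+v^1$ sharply at frequency $3\lambda B_{k-1}+2\lambda b_k$, so that $\|v^1\|\le\eps_k$. In $\phi_k=\chi_k^0v^0+\chi_k^1v^0+\chi_kv^1$, the first term has spectrum in $|\xi|\le3\lambda B_k$, and each of the others has norm at most $\eps_k$.

By \eqref{tails},
\[
\|\phi_{k-1}-\phi_k\|\le\|(1-\chi_k)\phi_{k-1}\|+\|(1-\psi_k)\hat\phi_{k-1}\|\le5\eps_{k-1}.
\]
Since $\eps_0\le e^{-12}$ and $\eps_{k+1}\le\eps_k^2$, the sequence converges to some $\phi$ with $\|\phi-\phi_k\|\le6\eps_k$. In particular $\frac12\le\|\phi\|\le1$.

Let $g(x)=e^{i\eta x}\phi(x-y)$ with $0\le y\le X$ and $0\le\eta\le\Xi$. The norm of $g$ on $|x|>3\lambda X_k$, and that of $\hat g$ on $|\xi|>3\lambda\Xi_k$, are at most $8\eps_k$. As $\eps_{k-1}=e^{-(2\theta+1)L^k}$, we get
\[
\|x^{2p}g\|\le(3\lambda)^{2p}\Big(X_0^{2p}+8\sum_{k\ge1}\eps_{k-1}X_k^{2p}\Big)\le(3\lambda)^{2p}(e^{2\theta}+1)\,S(p,0)^2 ,
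\]
and similarly for $\|g^{(2q)}\|$. So $g\in\cS$. Since $X_k$ and $\Xi_k$ increase, $S(p,0)S(0,q)\le S(p,q)$, and \eqref{GCineq} gives the upper bound for every choice of $y$ and $\eta$.

Finally, $\|x^{p_0}g^{(q_0)}\|=\|(x+y)^{p_0}(\partial+i\eta)^{q_0}\phi\|$. The function inside the last norm is a polynomial in $(y,\eta)$ of bidegree $(p_0,q_0)$, with top coefficient $i^{q_0}\phi$. Take its finite difference of order $p_0$ in $y$ and $q_0$ in $\eta$, with equally spaced nodes spanning $[0,X]$ and $[0,\Xi]$. It follows that at some node the norm is at least $\frac12(2e)^{-p_0-q_0}X^{p_0}\Xi^{q_0}$.
\end{proof}

\subsection{Characteristic transform}

We return to general $d$.

\begin{theorem}\label{t.char}
For every regular array $\M$ there is $f\in\cS$ with $\bC(f)\approx\M$.
\end{theorem}

\begin{proof}
Let $M_\gamma=e^{F(\gamma)}$ with $F$ admissible. For each lattice point $\gamma$, apply Proposition~\ref{p.chain} with $G=F$ and $P^0=\gamma$, obtaining $\ell_\gamma$, $Z$ and $Z^{(k)}$. In each variable apply Lemma~\ref{l.basic} with $\theta=C$ and $(p_0,q_0)=(\alpha_j,\beta_j)$; its hypothesis holds by \eqref{chainup}. Let $g_\gamma$ be the tensor product of the resulting functions. Since $Z^{(k)}$ increases with $k$, the product of the $d$ suprema $S$ at a lattice point $\delta$ is at most $\sup_ke^{-CL^k}(Z^{(k)})^\delta$. So \eqref{chainup} and \eqref{chainlow} give a constant $H_1$, independent of $\gamma$, such that
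\[
e^{-\ell_\gamma}C_\delta(g_\gamma)\le H_1^{|\delta|+1}M_\delta\quad\text{for all }\delta,\qquad e^{-\ell_\gamma}C_\gamma(g_\gamma)\ge H_1^{-|\gamma|-1}M_\gamma .
\]
For $t_\gamma\in[-1,1]$ put
\begin{equation}\label{transform}
f=\sum_\gamma t_\gamma\,2^{-|\gamma|}e^{-\ell_\gamma}g_\gamma .
\end{equation}
The series converges in $\cS$, and $C_\delta(f)\le4^dH_1^{|\delta|+1}M_\delta$.

Choose the $t_\gamma$ independently and uniformly at random. For vectors $v$ and $w$ of a normed space, the set of real $t$ with $\|v+tw\|<\eps\|w\|$ has diameter at most $2\eps$. Conditioning on the other coefficients, we see that the event
\[
C_\gamma(f)<2^{-|\gamma|-2d-1}\cdot2^{-|\gamma|}e^{-\ell_\gamma}C_\gamma(g_\gamma)
\]
has probability at most $2^{-|\gamma|-2d-1}$. These bounds add up to $\frac12$. For some choice none of the events occurs, and then $\M\preceq\bC(f)$.
\end{proof}

\begin{remark}
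Up to geometric factors, $e^{-\ell_\gamma}=M_\gamma/Z^\gamma$. Thus \eqref{transform} is the counterpart of the transform $\sum_j2^{-j}M_jm_j^{-j}f(m_jz)$ of \cite{JMSS,Salinas}. The random coefficients replace the positivity that prevents cancellation there.
\end{remark}

\section{Inclusion relations for classes defined by weight matrices}\label{s.main}

Corollary~\ref{c.GC} and Theorem~\ref{t.char} together give our first main result.

\begin{theorem}\label{t.main1}
For an array $\M$ the following are equivalent:
\begin{itemize}
\item[$(a)$] There is $f\in\cS(\RR^d)$ with $\bC(f)\approx\M$.
\item[$(b)$] $\M$ is equivalent to a regular array.
\end{itemize}
\end{theorem}

The second one solves the equivalence problem.

\begin{theorem}\label{t.main2}
For arbitrary weight matrices $\cM$ and $\cM'$ the following are equivalent:
\begin{itemize}
\item[$(a)$] $\cS_{\{\cM\}}\subseteq\cS_{\{\cM'\}}$.
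\item[$(b)$] If $\W$ is regular and $\W\preceq\M$ for some $\M\in\cM$, then $\W\preceq\M'$ for some $\M'\in\cM'$.
\item[$(c)$] For every $\M\in\cM$ and $h\ge1$ there is $\M'\in\cM'$ with $\M^{(h)}\preceq\M'$.
\end{itemize}
In the Beurling case the following are equivalent:
\begin{itemize}
\item[$(a')$] $\cS_{(\cM)}\subseteq\cS_{(\cM')}$.
\item[$(b')$] If $\W$ is regular and $\W\lhd\M$ for all $\M\in\cM$, then $\W\lhd\M'$ for all $\M'\in\cM'$.
\end{itemize}
If both matrices are derivation closed, the same holds for the classes defined by any $L^\rho$ norm, $1\le\rho\le\infty$.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ Test the inclusion on a function with $\bC(f)\approx\W$, given by Theorem~\ref{t.char}.

$(b)\Rightarrow(c)$ The family $\M^{(h)}$ is zero or regular, and $\M^{(h)}\preceq\M$.

$(c)\Rightarrow(a)$ Let $f\ne0$ and $\bC(f)\preceq\M\in\cM$. By Corollary~\ref{c.GC}, $\bC(f)\approx\W$ for some regular $\W$. Then $W_\gamma\le h^{|\gamma|+1}M_\gamma$ for some $h$, so $\W\le\M^{(h)}$ and $f\in\cS_{\{\cM'\}}$.

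$(a')\Leftrightarrow(b')$ The relation $\lhd$ is invariant under equivalence, so Theorem~\ref{t.main1} applies directly.

The last assertion follows from Proposition~\ref{p.Lr}.
\end{proof}

The proof also shows that $\cS_{\{\M\}}=\bigcup_{h\ge1}\cS_{\{\M^{(h)}\}}$. We can now say exactly when the naive criterion is correct.

\begin{corollary}\label{c.naive}
For an array $\M$ the following are equivalent:
\begin{itemize}
\item[$(a)$] $\M$ is equivalent to a regular array.
\item[$(b)$] For every array $\M'$, the inclusion $\cS_{\{\M\}}\subseteq\cS_{\{\M'\}}$ implies $\M\preceq\M'$.
\end{itemize}
Moreover, a class $\cS_{\{\M\}}$ has a characteristic function if and only if it can be defined by a regular array.
\end{corollary}

\begin{proof}
Theorem~\ref{t.main2} gives $(a)\Rightarrow(b)$. If $(a)$ fails, then $\M\not\preceq\M^{(k)}$ for every integer $k\ge1$. So there are distinct points $\gamma_k$ with $M^{(k)}_{\gamma_k}\le k^{-|\gamma_k|-1}M_{\gamma_k}$. Define $M'_{\gamma_k}=k^{-|\gamma_k|-1}M_{\gamma_k}$, and $M'_\gamma=M_\gamma$ elsewhere. For fixed $h$ and $k\ge h$ we have $M^{(h)}_{\gamma_k}\le M'_{\gamma_k}$, whence $\M^{(h)}\preceq\M'$. Thus $\cS_{\{\M\}}\subseteq\cS_{\{\M'\}}$, although $\M\not\preceq\M'$.

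If $f$ is characteristic, then $\cS_{\{\M\}}=\cS_{\{\bC(f)\}}$. So the last assertion follows from Theorem~\ref{t.main1}.
\end{proof}

\section{The case of a multi-index sequence}\label{s.seq}

Let $\A=(A_\mu)_{\mu\in\NN_0^d}$ be positive, and write $\cS_{\{\A\}}$ for the class of the array $(A_{\alpha+\beta})$. With the supremum norm, these are the classes of \cite{BJOS1,BJOS2}. For $h\ge1$ put
\[
A^{[h]}_\mu=\inf_{\delta\in\NN_0^d}\frac{h^{|\delta|}A_{\mu+\delta}}{\sqrt{\delta!}} .
\]
Its log-convex minorant $\A^{[h],\lc}$ is the supremum of the sequences $(cT^\mu)_\mu$, with $c>0$ and $T\in(0,\infty)^d$, that lie below $\A^{[h]}$. It is zero if there are none.

\begin{lemma}\label{l.seq}
\textup{(i)} If $\W$ is regular and $\W\preceq(A_{\alpha+\beta})$, then $\W\preceq(A^{[h],\lc}_{\alpha+\beta})$ for some $h$.

\textup{(ii)} If $\A^{[h],\lc}\ne0$, there is a regular $\W\preceq(A_{\alpha+\beta})$ with $W_{\alpha,\beta}\ge A^{[h],\lc}_{\alpha+\beta}$.
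\end{lemma}

\begin{proof}
(i) Let $W_\gamma=e^{F(\gamma)}\le e^{C(|\gamma|+1)}A_{\alpha+\beta}$, with $F$ admissible and $C\ge0$. Put $V(x)=\max\{F(p,q):p+q=x\}$. By convexity, the maximum is attained at one of the $2^d$ points with $p_j\in\{0,x_j\}$ for all $j$. So $V$ is continuous and convex, and $e^{V(\mu)}\le e^{C(|\mu|+1)}A_\mu$. By \eqref{Hint},
\[
V(\mu+\delta)\ge V(\mu)+\tfrac12\log\delta!-\tfrac12|\delta| .
\]
Hence $e^{V(\mu)-C(|\mu|+1)}\le A^{[h]}_\mu$ with $h=e^{C+1/2}$. The left side is log-convex, so it lies below $A^{[h],\lc}_\mu$.

(ii) Suppose that $cT^\mu\le A^{[h]}_\mu$ for all $\mu$. Apply Lemma~\ref{l.adm}(ii) with $\theta=1$ to $X_j(t)=\Xi_j(t)=(T_j^2+2t)^{1/2}$, and add $\log c$. We obtain an admissible $F$ with $e^{F(\alpha,\beta)}\ge cT^\nu$, where $\nu=\alpha+\beta$. Moreover,
\[
(T_j^2+2t)^{\nu_j/2}e^{-t/d}\le(2d)^{\nu_j/2}\max\big\{T_j^{\nu_j},\sqrt{\nu_j!}\big\}.
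\]
So there is a splitting $\nu=\mu+\delta$ for which
\[
e^{F(\alpha,\beta)}\le(2d)^{|\nu|/2}\,cT^\mu\sqrt{\delta!}\le(2d)^{|\nu|/2}h^{|\nu|}A_\nu .
\]
Take the supremum over all such $(c,T)$ and use Lemma~\ref{l.adm}(i).
\end{proof}

Together with Theorem~\ref{t.main2}, this gives an explicit criterion with no assumption on either sequence.

\begin{theorem}\label{t.seq}
$\cS_{\{\A\}}\subseteq\cS_{\{\A'\}}$ if and only if $\A^{[h],\lc}\preceq\A'$ for every $h\ge1$.
\end{theorem}

\section{Examples}\label{s.ex}

\subsection{Gevrey-related arrays}

Let $d=1$, $s>0$ and $M_{p,q}=(\max\{p,q\}!)^s$. This array is of neither of the two forms studied before. If $s\ge1$, it is equivalent to the regular array given by
\[
F(p,q)=s(\nu+1)\log(\nu+1)+p+q,\qquad\nu=\max\{p,q\}.
\]
So the class has a characteristic function, and it lies in $\cS_{\{\M'\}}$ exactly when $\M\preceq\M'$. If $s<1$, then \eqref{Hint} along the diagonal shows that every $\M^{(h)}$ vanishes, and the class is zero.

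\subsection{A log-convex sequence that is not determined by its class}

Let $d=2$ and $A_\mu=\exp(\max\{\mu_1,\mu_2\}^2)$. This is the log-convex sequence shown in \cite{DNV} to violate the hypotheses there. Its class contains the Gaussian. Put $A'_\mu=A_\mu/\sqrt{|\mu_1-\mu_2|!}$. Choosing $\delta$ so that $\mu+\delta$ has both entries equal to $\max\{\mu_1,\mu_2\}$, we get $A^{[h]}_\mu\le h^{|\mu|}A'_\mu$. Hence $\cS_{\{\A\}}=\cS_{\{\A'\}}$, although $\A\not\preceq\A'$. Both arrays are derivation closed, so the equality also holds in the supremum norm. For this sequence the naive criterion is therefore false.

\subsection{A class without characteristic functions}

Let $d=2$, and put $A_{(j,k)}=\sqrt{k!}$ if $k\ge j^2$ and $A_{(j,k)}=e^{j^3}\sqrt{k!}$ otherwise. Fix $h>1$. The choice $\delta=(0,j^2)$ gives $A^{[h]}_{(j,0)}\le h^{j^2}$. On the other hand $A_{(j,k)}\ge c_hh^{j^2-k}\sqrt{k!}$ for some $c_h>0$, whence
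\[
A^{[h]}_{(j,k)}\ge c_hh^{j^2-k}\inf_{l\ge0}\frac{h^{l^2}}{\sqrt{l!}}=c_h'\,h^{j^2-k},\qquad c_h'>0 .
\]
The right side is log-convex, so $c_h'h^{j^2}\le A^{[h],\lc}_{(j,0)}\le h^{j^2}$. By Lemma~\ref{l.seq} and Theorem~\ref{t.main1}, every $f\in\cS_{\{\A\}}$ satisfies $\|x_1^jf\|_2\le C^{j+1}h^{j^2}$ for some $C$ and $h$, but no single $h$ serves the whole class. So the class has no characteristic function. In particular, the parameter $h$ in Theorem~\ref{t.main2} cannot be removed: the regularization of a single array is in general a nonconstant weight matrix.

\begin{thebibliography}{99}

\bibitem{BJOS1} C.~Boiti, D.~Jornet, A.~Oliaro, G.~Schindl, On the inclusion relations of global ultradifferentiable classes defined by weight matrices, \emph{Mediterr. J. Math.} 21 (2024).

\bibitem{BJOS2} C.~Boiti, D.~Jornet, A.~Oliaro, G.~Schindl, Construction of the log-convex minorant of a sequence $\{M_\alpha\}_{\alpha\in\NN_0^d}$, \emph{Math. Nachr.} 298 (2025).

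\bibitem{Carleman} T.~Carleman, \emph{Les fonctions quasi analytiques}, Gauthier-Villars, Paris, 1926.

\bibitem{CCK} J.~Chung, S.-Y.~Chung, D.~Kim, Characterizations of the Gelfand--Shilov spaces via Fourier transforms, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2101--2108.

\bibitem{DNV} A.~Debrouwere, L.~Neyt, J.~Vindas, On the inclusion relations between Gelfand--Shilov spaces, arXiv:2407.06126.

\bibitem{GS} I.~M.~Gelfand, G.~E.~Shilov, \emph{Generalized Functions, Vol.~2}, Academic Press, New York, 1968.

\bibitem{JMSS} J.~Jim\'enez-Garrido, I.~Miguel-Cantero, J.~Sanz, G.~Schindl, Stability properties of ultraholomorphic classes of Roumieu-type defined by weight matrices, arXiv preprint, July 2023.

\bibitem{Kash} A.~I.~Kashpirovskii, Equality of the spaces $S_\alpha^\beta$ and $S_\alpha\cap S^\beta$, \emph{Funct. Anal. Appl.} 14 (1980).

\bibitem{dLM} K.~de Leeuw, H.~Mirkil, A priori estimates for differential operators in $L_\infty$ norm, \emph{Illinois J. Math.} 8 (1964), 112--124.

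\bibitem{Mandelbrojt} S.~Mandelbrojt, \emph{S\'eries adh\'erentes, r\'egularisation des suites, applications}, Gauthier-Villars, Paris, 1952.

\bibitem{Neyt} L.~Neyt, Optimal Beurling--H\"ormander-type uncertainty principles and nontriviality of Gelfand--Shilov spaces, arXiv:2611.26041.

\bibitem{Rock} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Salinas} B.~Rodr\'iguez Salinas, Clases de funciones anal\'iticas, clases semianal\'iticas y cuasianal\'iticas, \emph{Rev. Acad. Ci. Zaragoza} 17 (1962).

\end{thebibliography}

\end{document}
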